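# A short elementary proof of the Buzzard–Merenkov theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buzzard and Merenkov proved that a bijection from $\mathbb C^n$ onto a complex manifold is biholomorphic or antibiholomorphic if it conjugates every holomorphic self-map to a holomorphic map. We give a self-contained proof of about one page. It uses one infinite product, a connectedness argument, and smoothing by convolution. The proof works for all $n\ge 1$, so it includes Hinkkanen's theorem. For $n\ge2$ it needs the hypothesis only for automorphisms.

## 1. The theorem and its earlier proofs

The main theorem of Buzzard and Merenkov is the following. No regularity of $\psi$ is assumed.

**Theorem A** ([5, Theorem 1]). *Let $n\ge2$, and let $\psi$ be a bijection from $\mathbb C^n$ onto a complex manifold $M$. Suppose that $\psi\circ f\circ\psi^{-1}$ is holomorphic for every holomorphic map $f:\mathbb C^n\to\mathbb C^n$. Then $\psi$ is biholomorphic or antibiholomorphic.*

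Manifolds are Hausdorff. The only further convention we need is that $M$ is not an uncountable discrete set, for which the statement would trivially fail. This holds automatically if $M$ is connected, second countable, or of positive dimension.

### Previous work

Hinkkanen [8] proved the analogous statement for bijections $\mathbb C\to\mathbb C$. Andrist [1, §3] shortened that proof, working with the field automorphism of $\mathbb C$ determined by $\psi$. In higher dimensions I know of two methods.

**Linearization.** Buzzard and Merenkov [5] show that $\psi$ is a homeomorphism by means of the Fatou–Bieberbach domains constructed by Buzzard and Hubbard [4]. Following Eremenko [6] and Merenkov [9], they then linearize a commuting family of contractions and projections by reduction to Schröder's equation. Finally they solve a multiplicative matrix equation, remove an exceptional analytic set, and exclude maps that are holomorphic in some variables and antiholomorphic in others.

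**Reduction to a line.** Andrist [1] treats finite-dimensional Stein spaces containing a properly embedded complex line. He identifies the image of the line using Hartogs' theorem on separate analyticity, the structure theory of abelian complex Lie groups, and Picard's theorem. He then applies the one-variable result. This covers many more spaces. However, it assumes that conjugation by $\psi^{-1}$ also preserves holomorphy, which Theorem A does not. The method was carried over to algebraic varieties by Andrist and Kraft [2], and to Stein manifolds retracting onto $\mathbb C^*$ by Andrist and Zwonek [3].

### What is new

We give a direct proof that needs none of this machinery. It yields the following statement, which contains Theorem A and Hinkkanen's theorem. Write $e_n=(0,\dots,0,1)$.

**Theorem B.** *Let $n\ge1$, and let $\psi$ be a bijection from $\mathbb C^n$ onto a complex manifold $M$. Suppose that $\psi\circ f\circ\psi^{-1}$ is holomorphic whenever*

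- (a) *$f$ is an invertible complex affine map, or*
- (b) *$f(z)=z+g(z_1)\,e_n$, where $g$ is an entire function of one variable.*

*Then $\psi$ is biholomorphic or antibiholomorphic.*

For $n\ge2$ all these maps are automorphisms of $\mathbb C^n$, whereas both earlier methods use non-invertible self-maps. To my knowledge this strengthening is also new.

Besides calculus and point-set topology, we use two textbook facts.

- **Weierstrass' theorem.** A locally uniform limit of holomorphic functions is holomorphic.
- **The rank theorem.** A holomorphic map of constant rank $r$ has the form $(x_1,\dots,x_m)\mapsto(x_1,\dots,x_r,0,\dots,0)$ in suitable local holomorphic coordinates.

## 2. Proof of Theorem B

Use $\psi$ to identify $M$ with $\mathbb C^n$ as a set. This set now has two topologies and two complex structures. The prefix "$M$-" refers to those of $M$, and terms without a prefix have their Euclidean meaning. Put $B_r=\{z:|z|<r\}$.

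By (a), **every invertible complex affine map is $M$-biholomorphic**. Since translations act transitively, $M$ has the same dimension at every point. This dimension is positive because $M$ is not discrete.

### Step 1. Every open set is $M$-open.

We claim that $0$ has a bounded $M$-open neighbourhood $U$. If not, there is a sequence $a_k$ that $M$-converges to $0$ while $|a_k|\to\infty$. After permuting coordinates and passing to a subsequence, we may assume that the first coordinate $c_k$ of $a_k$ satisfies $|c_k|\ge2^k$. Then the product in

$$
f(z)=z+\prod_{k=1}^\infty\Bigl(1-\frac{z_1}{c_k}\Bigr)\,e_n
$$

converges locally uniformly, so $f$ is of type (b) and hence $M$-continuous. But $f$ fixes every $a_k$ and moves their $M$-limit $0$. This contradiction proves the claim.

For any point $a$, the sets $a+\varepsilon U$ with $\varepsilon>0$ are $M$-open neighbourhoods of $a$ of arbitrarily small diameter. Step 1 follows.

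### Step 2. Every $M$-open set is open.

Let $K$ be a compact coordinate ball centred at $0$ in an $M$-chart, and let $S$ be its boundary sphere in that chart. By translation, it suffices to show that every such $K$ contains some $B_\delta$.

The sets $K$ and $S$ are $M$-compact, hence compact by Step 1. So $K$ has a point $p\ne0$ of largest Euclidean norm, and $S$ is disjoint from $B_\delta$ for some $\delta>0$.

Let $0<|z|<\delta$. Choose a positive multiple $A$ of a unitary map such that $Ap=z$. By the choice of $p$ we have $A(K)\subset B_\delta$. Thus $A(K)$ is an $M$-connected set that contains $0$ and misses the $M$-boundary $S$ of $K$. It follows that $A(K)\subset K$, and in particular $z\in K$. Hence $B_\delta\subset K$.

The two topologies therefore coincide.

### Step 3. Some nonzero real-linear function $\ell:\mathbb C^n\to\mathbb C$ is $M$-holomorphic.

Let $u$ be a coordinate function of an $M$-chart at $0$. After composing the chart with a dilation, we may assume that its domain contains $B_3$. Then $u$ is uniformly continuous on $B_2$ and nonconstant on $B_1$. For $0<\varepsilon<1$, take a smooth probability density $\rho$ supported in $B_\varepsilon$, and set

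$$
v(z)=\int_{B_\varepsilon}u(z-w)\,\rho(w)\,dw,\qquad z\in B_1 .
$$

The function $v$ is smooth in the Euclidean sense. It is also $M$-holomorphic, because the Riemann sums of the integral are linear combinations of translates of $u$ and converge uniformly on $B_1$.

Since $v\to u$ on $B_1$ as $\varepsilon\to0$, we can fix $\varepsilon$ so that $v$ is nonconstant. Choose $a\in B_1$ at which the real differential $\ell=dv_a$ is nonzero. Then

$$
\ell(z)=\lim_{k\to\infty}k\bigl(v(a+z/k)-v(a)\bigr)
$$

uniformly on each ball $B_R$. For large $k$ the functions on the right are defined on $B_R$, and they are $M$-holomorphic there by (a). Hence $\ell$ is $M$-holomorphic everywhere.

### Step 4. Conclusion.

The functions

$$
\ell(z)-i\,\ell(iz)\qquad\text{and}\qquad \ell(z)+i\,\ell(iz)
$$

are $M$-holomorphic. The first is complex-linear and the second is conjugate-linear. Their sum is $2\ell$, so at least one is nonzero. The group $GL_n(\mathbb C)$ acts transitively on the nonzero forms of each kind. By (a), either all of $z_1,\dots,z_n$ or all of $\bar z_1,\dots,\bar z_n$ are therefore $M$-holomorphic.

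In other words, one of the two homeomorphisms $\psi^{-1},\ \overline{\psi^{-1}}:M\to\mathbb C^n$ is holomorphic. Call it $F$. Since $F(z+a)=F(z)+F(a)$ and translations are $M$-biholomorphic, $F$ has constant rank $r$. By the rank theorem, $r=\dim M$ because $F$ is injective, and $r=n$ because $F$ is open. So $F$ is biholomorphic, and $\psi$ is biholomorphic or antibiholomorphic. $\blacksquare$

## 3. Remarks

**The role of hypothesis (b).** It is used only in Step 1, and only through the continuity of $\psi\circ f\circ\psi^{-1}$. It cannot be dropped or restricted to polynomial $g$. Indeed, as noted in [5], a discontinuous field automorphism of $\mathbb C$, applied to each coordinate, conjugates polynomial maps to polynomial maps.

**Comparison with the original proof.** The infinite product in Step 1 replaces the Fatou–Bieberbach domains. Step 2 gives continuity in the other direction without invariance of domain, dimension theory or Baire's theorem. Steps 3 and 4 replace Sections 3 and 4 of [5], that is, the simultaneous linearization and the matrix equation. Maps of mixed type need no separate treatment, since a single $M$-holomorphic linear form produces all $n$ coordinates at once.

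**Sources of the ideas.** Shrinking and translating one bounded neighbourhood, as at the end of Step 1, is done in [5, §2]. That sets defined by equations in self-maps have closed images under $\psi$ is used in [1]. Step 2 is akin to the usual proof that a finite-dimensional vector space has only one Hausdorff vector topology. Smoothing inside an invariant space by convolution is a classical device, familiar from Gårding [7]. The alternative between $z$ and $\bar z$ has counterparts in the theory of invariant function spaces; see Rudin [10] and Sternfeld–Weit [11]. No result of these papers is used in Section 2.
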